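\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\re}{\text{Re\,}}
\newcommand{\im}{\text{Im\,}}

\begin{document}

\title[From disjoint paths to the Bose gas]
{From disjoint paths on a cylinder to the Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emig and Kardar predicted, by the replica method, that the cumulant generating function of
the free energy of a dilute array of non-crossing lines in a random medium is given by the
ground state energy of the one-dimensional Bose gas. We prove this for a zero temperature
model, last passage percolation with exponential weights on a cylinder. We find the
generating function for every number of paths and every circumference. For positive
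arguments we compute its limit at every density of paths, and the Lieb-Liniger energy
appears when the density is small. The method is to use the cylindric models that
interpolate between Tracy-Widom and Gumbel statistics near their Gumbel end, where they
describe a slowly varying medium.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

\subsection{Introduction}

Non-crossing directed lines in a two-dimensional random medium are a basic model of a
glass. They describe vortex lines in a superconducting film and steps on a crystal surface.
Kardar, \cite{Ka}, computed their mean free energy with the replica Bethe ansatz. In 2001
Emig and Kardar, \cite{EK}, continued the Bethe equations to a non-integer number $m$ of
replicas. They concluded that when $m$ and the density of lines are small, the logarithm of
the $m$th moment of the partition function equals a sum of one-line terms minus the ground
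state energy of the repulsive Bose gas of Lieb and Liniger, \cite{LL}, with a coupling
constant proportional to $m$. The continuation in $m$ has no mathematical justification,
and as far as we know the prediction has not been proved in any model.

For one line on a cylinder the generating function is known. At zero temperature it comes
from the solution of the exclusion process on a ring by Derrida and Lebowitz, \cite{DL}, and
at positive temperature there is the replica computation of Brunet and Derrida, \cite{BD}.
De Luca and Le Doussal, \cite{DLD}, have recently extended the replica computation to two
lines. Numerical tests with many lines are found in \cite{BETZ} and \cite{MSK}. In this paper
we treat any number of lines at zero temperature, and we prove the Bose gas formula in that
setting.

The idea comes from Johansson's paper \cite{Jo}. He studies non-intersecting paths on a
cylinder whose grand canonical version is exactly solvable for every value of a parameter
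$q\in(0,1)$. The edge statistics move from Tracy-Widom to Gumbel as $q\to1$. The discrete
form of this model is the periodic Schur process, \cite{Bo}, \cite{BB}. Its last particle is,
up to an independent shift, a last passage time on a cylinder where the parameter of the
weights is multiplied by $q$ from one block to the next, \cite{BO}, \cite{IMS}. Imamura,
Mucciconi and Sasamoto, \cite{IMS}, found the law of the passage times for several paths in
the same medium. It is a $q$-Whittaker measure, and this is what replaces the determinantal
process when there is more than one path.

Near the Gumbel end the medium changes slowly along the cylinder. The logarithm of an
exponential moment is then an integral of the corresponding quantity for a homogeneous
medium, and we can recover the latter by differentiation. Spohn, \cite{Sp}, used a slowly
varying parameter in the same way to pass from $\beta$-ensembles to the Toda chain.

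\subsection{The model}

Fix $1\le n<N$ and consider the cylinder $\mathbb{Z}^2/(N,-N)\mathbb{Z}$. The square
$\{1,\dots,N\}^2+(aN,bN)$ projects onto a set $\mathcal{B}_{a+b}$ of $N^2$ sites which depends
only on $a+b$. These {\it blocks} $\mathcal{B}_t$, $t\in\mathbb{Z}$, partition the cylinder. A
{\it path} is the projection of a doubly infinite up/right path in $\mathbb{Z}^2$.

Given non-negative weights on the sites, let $G_n[s,t]$ be the largest total weight that
$n$ disjoint paths can collect in $\mathcal{B}_s\cup\dots\cup\mathcal{B}_t$. When the weights
are independent and exponential with mean $1$ we write $G_n(T)=G_n[1,T]$ and set
\begin{equation}\label{Lam}
\Lambda_{n,N}(m)=\lim_{T\to\infty}\frac1T\log\mathbb{E}\,[e^{mG_n(T)}],\qquad |m|<1.
\end{equation}
We will see in section \ref{sect2} that the limit exists and that, for all $T$,
\begin{equation}\label{err}
\left|\log\mathbb{E}\,[e^{mG_n(T)}]-T\Lambda_{n,N}(m)\right|\le|\Lambda_{n,N}(m)|.
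\end{equation}

\subsection{A finite number of paths}

The answer is expressed through a polymer in a deterministic medium. For
$w\in(0,\infty)^{N\times N}$ let
\begin{equation}\label{Zn}
Z_n(w)=\sum_{\pi}\prod_{(i,j)\in\pi}w_{ij},
\end{equation}
where $\pi$ runs over the families of $n$ disjoint up/right paths in the square from
$(1,1),\dots,(1,n)$ to $(N,N-n+1),\dots,(N,N)$. Each family covers $n(2N-n)$ sites. Let
$P_{ij}(w)=\partial\log Z_n/\partial\log w_{ij}$ be the probability that $(i,j)$ is covered.

\begin{theorem}\label{thm1}
For $|m|<1$ the equations
\begin{equation}\label{self}
\frac1{w_{ij}}=1-mP_{ij}(w),\qquad 1\le i,j\le N,
\end{equation}
have exactly one positive solution $w$, and
\begin{equation}\label{finite}
\Lambda_{n,N}(m)=-\sum_{i,j=1}^N\log(1-mP_{ij}(w)).
\end{equation}
As $T\to\infty$, $T^{-1/2}(G_n(T)-n(2N-n)T)$ converges in distribution to a centered
Gaussian with variance $\sum_{i,j}P_{ij}(\mathbf{1})^2$, where $\mathbf{1}$ has all entries $1$.
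\end{theorem}

The proof is given in section \ref{sect2}. As a check, take $n=N-1$. Then the best paths miss
just the smallest weight on each antidiagonal of the cylinder, and this gives
$\Lambda=-(N^2-N)\log(1-m)-N\log(1-m+m/N)$. In (\ref{finite}) we have $P_{ij}=1-1/N$ if
$i+j=N+1$ and $P_{ij}=1$ otherwise, which gives the same value.

\subsection{A positive density of paths}

Let $0<m<1$ and write
\begin{equation}
\delta=\frac{1-m}2,\qquad\delta'=\frac{1+m}2,\qquad K_b(k)=\frac{b}{\pi(b^2+k^2)}.
\notag
\end{equation}
We show in section \ref{sect4} that for each $\rho\in(0,1)$ there are a unique $B>0$ and a
unique continuous function $\sigma$ on $[-B,B]$ such that
\begin{equation}\label{love}
\sigma(k)=K_\delta(k)-K_{\delta'}(k)+\int_{-B}^BK_m(k-k')\sigma(k')dk'
\end{equation}
and $\int_{-B}^B\sigma(k)dk=\rho$. Define
\begin{equation}\label{ell}
\ell(\rho,m)=\frac12\int_{-B}^B\log\left(\frac{\delta'^2+k^2}{\delta^2+k^2}\right)\sigma(k)dk.
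\end{equation}
Our main result is the following theorem.

\begin{theorem}\label{thm2}
Let $0<m<1$ and $0<\rho<1$. If $N\to\infty$ and $n/N\to\rho$, then
\begin{equation}\label{main}
\frac1{N^2}\Lambda_{n,N}(m)\to\ell(\rho,m).
\end{equation}
If also $T\to\infty$, at any rate, then
$(N^2T)^{-1}\log\mathbb{E}\,[e^{mG_n(T)}]\to\ell(\rho,m)$.
\end{theorem}

The proof is prepared in sections \ref{sect3} and \ref{sect4} and completed in section
\ref{sect5}.

\subsection{The dilute limit}

Recall the Lieb-Liniger ground state energy $e(\gamma)$, \cite{LL}. Given $\gamma>0$,
determine $b$ and $f$ by
\begin{equation}\label{LL}
f(x)=\frac1{2\pi}+\int_{-b}^bK_1(x-x')f(x')dx',\qquad\int_{-b}^bf(x)dx=\frac1\gamma.
\end{equation}
Then $e(\gamma)=\gamma^3\int_{-b}^bx^2f(x)dx$.

\begin{theorem}\label{thm3}
Let $m\to0+$ and $\rho\to0+$ with $\gamma=8m^2/\rho$ fixed. Then
\begin{equation}\label{bose}
\ell(\rho,m)=\rho\left(2m+\frac23m^3\right)-\frac{\rho^3}{8m}\,e\left(\frac{8m^2}\rho\right)
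+O(m^7).
\end{equation}
\end{theorem}

This is the formula of Emig and Kardar, with the constants of our model. The first term is
the contribution of isolated lines. The second, which is of order $m^5$, is the energy of the
Bose gas. The theorem is proved in section \ref{sect4}.

\begin{remark}
\rm
The computation in \cite{EK} is made for Brownian lines in white noise at positive
temperature. The dilute limit is expected to be the same for all such models, but we prove
nothing about that one. Emig and Kardar read off the cumulants from the expansion of
$e(\gamma)$ in powers of $\sqrt\gamma$. Our results concern the generating function itself,
and we do not prove that its derivatives at $m=0$ commute with the limit in (\ref{main}).
\end{remark}

\begin{remark}
\rm
Theorem \ref{thm1} also holds for $-1<m<0$, which corresponds to the lower tail. What is the
limit of $N^{-2}\Lambda_{n,N}(m)$ in this case? The argument in section \ref{sect5} starts
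from $m=1$ and does not reach negative $m$.
\end{remark}

\section{The slowly varying cylinder}\label{sect2}

We first note that $G_n$ does not change if the paths may intersect and each site is counted
once. To see this, lift $n$ paths to a periodic family in $\mathbb{Z}^2$. Their first
coordinates on the antidiagonal number $s$ can be labelled so that $x_i(s)\le x_{i+1}(s)$,
$x_{i+n}(s)=x_i(s)+N$ and $x_i(s+1)-x_i(s)\in\{0,1\}$. Then the numbers
$\max_{j\le i}(x_j(s)+i-j)$ define $n$ disjoint paths which cover the old ones.

Every site in a block with index at most $t-1$ can be joined by a path to every site in a
block with index at least $t+1$. Hence
\begin{equation}\label{add}
G_n[s,t-1]+G_n[t+1,u]\le G_n[s,u]\le G_n[s,t]+G_n[t+1,u].
\end{equation}
For $p\ne0$ write $\langle X\rangle_p=p^{-1}\log\mathbb{E}\,[e^{pX}]$. This is increasing in $X$
and additive over independent summands. By (\ref{add}), $f_T=\langle G_n(T)\rangle_m$ satisfies
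$f_{T+T'}\le f_T+f_{T'}\le f_{T+T'+1}$. Fekete's lemma shows that the limit
$\Lambda=\Lambda_{n,N}$ in (\ref{Lam}) exists and that $T\Lambda/m\le f_T\le(T+1)\Lambda/m$, which
gives (\ref{err}). The function $\Lambda$ is convex and hence continuous.

We will use three known results.

\medskip\noindent
(A) {\it The cylindric Greene invariants}, \cite{IMS}. Let $0<q<1$ and let $\theta\ge1$ be an
integer. Give the sites of $\mathcal{B}_t$, $t\ge1$, independent weights with
$\mathbb{P}[\omega=k]=(1-q^t)q^{tk}$, $k\ge0$. Then $G_n[\theta,\infty]$ has the law of
$\mu_1+\dots+\mu_n$, where the partition $\mu$ has probability proportional to
\begin{equation}
P_\mu(q^{\theta/2},\dots,q^{\theta/2};q,0)^2\prod_{i\ge1}\frac1{(q;q)_{\mu_i-\mu_{i+1}}}
\notag
\end{equation}
and $P_\mu(\,\cdot\,;q,0)$ is the $q$-Whittaker polynomial in $N$ variables. This is the
extension of Greene's theorem in \cite{IMS}, combined with the weight preserving bijection
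used there to prove the Cauchy identity.

\medskip\noindent
(B) {\it The Whittaker limit}, \cite[section 4.2]{BC}, \cite{COSZ}, see also \cite{MP}. If
$q=e^{-\epsilon}$ and $\epsilon\to0+$, then
$\epsilon(\mu_1+\dots+\mu_n)-n(2N-n)\log(1/\epsilon)$ converges in distribution to
$X_\theta=\log Z_n(w)$, where the $1/w_{ij}$ are independent with density
$y^{\theta-1}e^{-y}/\Gamma(\theta)$.

\medskip\noindent
(C) {\it The geometric RSK map}, \cite[section 3]{OSZ}. There is a diffeomorphism
$w\mapsto x$ from $(0,\infty)^{N\times N}$ onto $\mathbb{R}^{N\times N}$ which takes
$\prod dw_{ij}/w_{ij}$ to Lebesgue measure and satisfies
\begin{equation}
\log Z_n(w)=\sum_{i>N-n}x_{ii},\qquad\sum_{i,j}\log w_{ij}=\sum_ix_{ii},
\notag
\end{equation}
\begin{equation}
\sum_{i,j}\frac1{w_{ij}}=\mathcal{E}(x)\doteq e^{-x_{11}}+\sum_{u\to v}e^{x_u-x_v}.
\notag
\end{equation}
The last sum is over the edges of the square, directed up and to the right.

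\begin{proposition}\label{ramp}
Let $G_n^\ast$ be the passage time when the weights in $\mathcal{B}_t$ are independent and
exponential with mean $1/t$. For integers $\theta\ge1$, $T\ge2$ and $0<|p|<\theta$,
\begin{equation}\label{sand}
\langle G_n^\ast[\theta,\theta+T-2]\rangle_p\le\langle X_\theta\rangle_p-
\langle X_{\theta+T}\rangle_p\le\langle G_n^\ast[\theta,\theta+T-1]\rangle_p.
\end{equation}
\end{proposition}

\begin{proof}
Take the weights in (A) with $q=e^{-\epsilon}$ and set $Y=\epsilon G_n[\theta,\infty]$. This is an
integrable function of independent variables, $\epsilon$-Lipschitz in each of them. Reveal the
weights one at a time. By Jensen's inequality and symmetry, the martingale increment $D$ at a
site of $\mathcal{B}_t$ satisfies, conditionally on the past,
\begin{equation}
\mathbb{E}\,[e^{pD}]\le\mathbb{E}\,[\cosh p\epsilon(\omega-\omega')]=
\left(1-\frac{\sinh^2(p\epsilon/2)}{\sinh^2(t\epsilon/2)}\right)^{-1}
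\le\left(1-\frac{p^2}{t^2}\right)^{-1},
\notag
\end{equation}
where $\omega'$ is an independent copy of $\omega$. Thus $\mathbb{E}\,[e^{p(Y-\mathbb{E}Y)}]$ is
bounded uniformly in $\epsilon$ for each $|p|<\theta$. In particular $Y-\mathbb{E}Y$ is tight, so
$\mathbb{E}Y-n(2N-n)\log(1/\epsilon)$ is bounded by (A) and (B). Uniform integrability now gives
\begin{equation}
\langle Y\rangle_p-n(2N-n)\log(1/\epsilon)\to\langle X_\theta\rangle_p.
\notag
\end{equation}
Use (\ref{add}) with $s=\theta$, $t=\theta+T-1$, $u=\infty$, multiply by $\epsilon$ and apply
$\langle\cdot\rangle_p$. In the finitely many blocks $\mathcal{B}_\theta,\dots,\mathcal{B}_{\theta+T-1}$
the variables $\epsilon\omega$ converge to the exponential weights, together with their
exponential moments of order less than $\theta$. Letting $\epsilon\to0+$ we obtain (\ref{sand}).
\end{proof}

From now on $r=N-n$. For $a>|m|$ and $\eta\ge0$ consider
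\begin{equation}\label{F}
\mathcal{F}(x)=-a\sum_ix_{ii}+m\sum_{i>r}x_{ii}-\eta\sum_{|i-j|=n}x_{ij}-\mathcal{E}(x).
\end{equation}
The parameter $\eta$ is used only in lemmas \ref{jac} and \ref{start}, and is $0$ elsewhere. The
Hessian of $\mathcal{F}$ is negative definite. Also, $\mathcal{F}\to-\infty$ along each ray, with
direction $\xi$ say. Indeed, either a term of $\mathcal{E}$ grows exponentially, or
$0\le\xi_v\le\xi_{NN}$ for all $v$ with $\xi_{NN}>0$, and then the linear part tends to $-\infty$.
Thus $\mathcal{F}(x)\le C-c|x|$, and $\mathcal{F}$ has exactly one critical point. This is its
maximum point, and it depends analytically on the parameters.

\begin{proof} (Theorem \ref{thm1}).
By (C), $\mathcal{F}=m\log Z_n(w)-\sum(a\log w_{ij}+1/w_{ij})$. For $a=1$ the equations for a
critical point are (\ref{self}), so they have a unique solution. Set
\begin{equation}
S(a,m)=\max\mathcal{F}-N^2(a\log a-a).
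\notag
\end{equation}
We can assume that $m\ne0$. The substitution $w\to w/M$ and (C) give
\begin{equation}
\mathbb{E}\,[e^{MmX_{Ma}}]=M^{-Mmn(2N-n)}\left(\frac{M^{Ma}}{\Gamma(Ma)}\right)^{N^2}
\int e^{M\mathcal{F}(x)}dx.
\notag
\end{equation}
Hence $\langle X_{Ma}\rangle_{Mm}+n(2N-n)\log M\to S(a,m)/m$ as $M\to\infty$.

Fix a rational $\tau>0$ and take $\theta=M$, $T=\tau M$, $p=Mm$ in (\ref{sand}). All the weights
that occur have means between $1/(M(1+\tau))$ and $1/M$. Comparing with homogeneous weights and
letting $M\to\infty$ we get
\begin{equation}
\frac\tau m\Lambda\left(\frac m{1+\tau}\right)\le\frac{S(1,m)-S(1+\tau,m)}m\le\frac\tau m\Lambda(m).
\notag
\end{equation}
When $\tau\to0+$ this gives $\Lambda(m)=-\partial_aS(1,m)=\sum\log w_{ij}$, which is (\ref{finite}).

Since $\sum P_{ij}(w)=n(2N-n)$ for all $w$, we have
$\Lambda(m)=mn(2N-n)+\frac12m^2\sum P_{ij}(\mathbf{1})^2+O(m^3)$. The central limit theorem follows
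from (\ref{err}) with $m=s/\sqrt T$.
\end{proof}

The substitution $w\to w/a$ shows that $S(a,m)=aS(1,m/a)-mn(2N-n)\log a$. If we write
$S(m)=S(1,m)$ and let $x$ be the maximum point for $a=1$, we thus have
\begin{equation}\label{LS}
\Lambda(m)=mS'(m)-S(m)+mn(2N-n),\qquad S'(m)=\sum_{i>r}x_{ii}.
\end{equation}

\section{The Jacobi matrix}\label{sect3}

In the rest of the paper $a=1$, $0<m<1$ and $x$ is the maximum point of (\ref{F}). By
uniqueness $x_{ij}=x_{ji}$. Call $e^{x_u-x_v}$ the {\it flow} on the edge $u\to v$, and let the
flow $J=e^{-x_{11}}$ enter the square at $(1,1)$. The equation $\partial\mathcal{F}/\partial x_v=0$
says that the inflow minus the outflow at $v=(i,j)$ is
\begin{equation}\label{sink}
s_v=\begin{cases}1&\text{if $i=j\le r$}\\ 2\delta&\text{if $i=j>r$}\\
\eta&\text{if $|i-j|=n$}\\0&\text{otherwise.}\end{cases}
\end{equation}
Set $c_j=e^{x_{jj}-x_{j+1,j+1}}$. Let $L$ be the tridiagonal $N\times N$ matrix with
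$L_{j,j+1}=1$, $L_{j+1,j}=-c_j$ and diagonal
\begin{equation}
(J/2,\underbrace{0,\dots,0}_{r-1},\underbrace{m/2,\dots,m/2}_n).
\notag
\end{equation}
The next lemma is a case of the relation between critical points and the Toda lattice found by
Givental, \cite{Gi}, see also \cite{OC}.

\begin{lemma}\label{jac}
We have $\det(z-L)=(z-\frac12)^n(z-\frac12-\eta)^r$.
\end{lemma}

\begin{proof}
For $0\le d<N$ and $1\le j<N-d$, let $\alpha_j^d$ and $\beta_j^d$ be the flows on the two edges
$(j+d,j)\to(j+d+1,j)\to(j+d+1,j+1)$. Set $\beta_0^d=\alpha^d_{N-d}=0$. Let $C_d$ be the
$(N-d)\times(N-d-1)$ matrix with $1$ at the places $(j,j)$ and $-\beta_j^d$ at $(j+1,j)$. Let $D_d$
be the $(N-d-1)\times(N-d)$ matrix with $\alpha_j^d$ at $(j,j)$ and $1$ at $(j,j+1)$. All other
entries are zero.

Both $L_d=C_dD_d$ and $D_dC_d$ are tridiagonal with $1$ above the diagonal. The first has
diagonal $\alpha_j^d-\beta_{j-1}^d$ and subdiagonal $-\alpha_j^d\beta_j^d$. The second has diagonal
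$\alpha_j^d-\beta_j^d$ and subdiagonal $-\beta_j^d\alpha_{j+1}^d=-\alpha_j^{d+1}\beta_j^{d+1}$. By
(\ref{sink}), $D_dC_d=L_{d+1}+\eta I$ if $d+1=n$, and $D_dC_d=L_{d+1}$ otherwise. Since
$\det(z-C_dD_d)=z\det(z-D_dC_d)$ and $L_{N-1}=0$, we get $\det(z-L_0)=z^n(z-\eta)^r$.

Finally, $\alpha_j^0\beta_j^0=c_j$, and by symmetry the equation at $(j,j)$ reads
$2(\alpha_j^0-\beta_{j-1}^0)=J\chi_{\{j=1\}}-s_{(j,j)}$. Hence $L=L_0+I/2$.
\end{proof}

Let $R_j(z)$ be the leading principal minor of order $j$ of $z-L$. Write the trailing principal
minors of orders $n$ and $n-1$ as $Q(z-m/2)$ and $Q_1(z-m/2)$. Then
\begin{equation}\label{split}
\det(z-L)=R_r(z)Q(z-m/2)+c_rR_{r-1}(z)Q_1(z-m/2).
\end{equation}
The trailing $n\times n$ block of $L-m/2$ is conjugate, by a diagonal matrix, to $i$ times the
symmetric Jacobi matrix with zero diagonal and off-diagonal entries
$\sqrt{c_{r+1}},\dots,\sqrt{c_{N-1}}$. Hence $Q$ has zeros $ik_j$ with $k_1<\dots<k_n$ real and
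$k_{n+1-j}=-k_j$. With $\kappa=Jc_1\cdots c_r$ we have
\begin{equation}
\phi(z)\doteq\kappa\frac{Q_1(z)}{Q(z)}=\sum_{j=1}^n\frac{\kappa_j}{z-ik_j},\qquad
\kappa_j>0,\quad\sum_j\kappa_j=\kappa.
\notag
\end{equation}
The standard formula for the Hankel determinant of the spectral measure gives
\begin{equation}
\prod_j\frac{\kappa_j}\kappa\prod_{j<l}(k_j-k_l)^2=\prod_{i=1}^{n-1}c_{r+i}^{n-i}.
\notag
\end{equation}
Since $e^{-x_{ii}}=Jc_1\cdots c_{i-1}$, it follows from (\ref{LS}) that, for $\eta=0$,
\begin{equation}\label{Sprime}
S'(m)=-\sum_j\log\kappa_j-\sum_{j\ne l}\log|k_j-k_l|.
\end{equation}

Let $\eta=0$, write $z_j=m/2+ik_j$ and define
\begin{align}
u(z)&=\frac{Q(z-m/2)}{(z-1/2)^N},&E(z)&=u(z)u(-z),\notag\\
h(z)&=-\frac{c_r}\kappa u(z)R_{r-1}(z),&\psi(z)&=\phi(z+m/2)-\phi(z-m/2).\notag
\end{align}
The only pole of $h$ is $1/2$, and $h$ vanishes at infinity and at the points $z_j$. If
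$g(iy)=\int\hat g(s)e^{isy}ds$ for real $y$, we write $\|g\|=\int|\hat g(s)|ds$. This norm is
submultiplicative. Since $\hat h$ is supported on $[0,\infty)$,
\begin{equation}\label{hbound}
|h(-z)|\le\|h\|\qquad\text{for $\re z\ge0$.}
\end{equation}

\begin{lemma}\label{ric}
The function $1-\psi h$ vanishes at $z_1,\dots,z_n$, and
\begin{align}
h(z)\,(1-\psi(z)h(-z))&=E(z)-h(-z),\label{ric1}\\
(1-\psi(z)h(z))\,(1-\psi(z)h(-z))&=1-\psi(z)E(z).\label{ric2}
\end{align}
If $\kappa\|h\|\le m/4$, then $\|h\|\le\|E\|$.
\end{lemma}

\begin{proof}
By (\ref{split}) and lemma \ref{jac},
\begin{equation}\label{uR}
u(z)R_r(z)=1+h(z)\phi(z-m/2).
\end{equation}
Thus $1-\psi h=uR_r-h\,\phi(z+m/2)$, which vanishes at $z_j$.

For $2\le j\le r$ we have $R_j=zR_{j-1}+c_{j-1}R_{j-2}$, with $R_0=1$ and $R_1=z-J/2$. By
induction,
\begin{equation}
R_r(z)R_{r-1}(-z)+R_r(-z)R_{r-1}(z)=-Jc_1\cdots c_{r-1}=-\kappa/c_r.
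\notag
\end{equation}
Multiply by $-c_rE(z)/\kappa$ and use (\ref{uR}). Since $\phi$ is odd we get
\begin{equation}\label{ric3}
h(z)+h(-z)=E(z)+\psi(z)h(z)h(-z),
\end{equation}
which implies (\ref{ric1}) and (\ref{ric2}).

We have $\psi(iy)=2\pi\sum\kappa_jK_{m/2}(y-k_j)$, so $\|\psi\|\le4\kappa/m$. The Fourier
transforms of the two terms on the left in (\ref{ric3}) live on opposite half-lines. Hence
$2\|h\|\le\|E\|+4\kappa\|h\|^2/m$, and the last claim follows.
\end{proof}

For later use we note that
\begin{equation}\label{Eprime}
-E'(z_j)=\frac{m\prod_{l\ne j}[-i(k_j-k_l)(m+i(k_j-k_l))]}{(\delta-ik_j)^N(\delta'+ik_j)^N}.
\end{equation}
Write $A_b(k)=\arctan(k/b)$. Modulo $2\pi$ the argument of (\ref{Eprime}) is
\begin{equation}\label{Phi}
\Phi_j=N(A_\delta(k_j)-A_{\delta'}(k_j))+\sum_{l=1}^nA_m(k_j-k_l)-\pi\left(j-\frac{n+1}2\right).
\end{equation}
The equations $\Phi_j=0$ are the ground state Bethe equations of the Bose gas, with
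$A_\delta-A_{\delta'}$ in place of a linear function. We will prove that they hold up to
exponentially small errors. The next lemma is what singles out the ground state.

\begin{lemma}\label{start}
Fix $n$ and $N$, and let $\eta=0$. As $m\to1-$ we have $\kappa\|h\|=O(\delta^2)$ and
\begin{equation}\label{tan}
\frac{k_j}\delta\to\tan\left(\frac\pi N\left(j-\frac{n+1}2\right)\right).
\end{equation}
\end{lemma}

\begin{proof}
Consider more generally $\eta=(\lambda-1)\delta$ with $1\le\lambda\le8nr$. The estimates below are
uniform in $\lambda$. Summing (\ref{sink}) over the sites $v'\ge v$ shows that the flow on an edge
ending at $v$ is at most $\sum_{v'\ge v}s_{v'}$. Hence $J$ and all the $c_j$ are bounded,
$c_r=O(\delta^2)$, and $c_j\le(2n\delta)^2$ for $j>r$. The last bound shows that $t_j=k_j/\delta$
satisfies $|t_j|\le4n$. For $\lambda=1$ we also get $\kappa\|h\|=c_r\|uR_{r-1}\|=O(\delta^2)$.

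By (\ref{split}) and lemma \ref{jac}, $R_r(z)\to(z-1/2)^r$. No $c_j$ with $j<r$ can tend to $0$
along a subsequence. If it did, the limit of $R_r$ would be divisible by the characteristic
polynomial of a block with zero diagonal, whose zeros are imaginary. By the three-term
recurrence, no limit point of $R_{r-1}$ then has a zero in common with $(z-1/2)^r$. Thus every
limit point of $R_{r-1}(1/2)$ is non-zero, and $R_{r-1}(z_{j+1})/R_{r-1}(z_j)\to1$.

At $z=z_j$ the identity (\ref{split}) reads
\begin{equation}
(-\delta)^N(1-it_j)^n(\lambda-it_j)^r=c_rR_{r-1}(z_j)Q_1(ik_j).
\notag
\end{equation}
Since all $\kappa_j>0$, the ratio $Q_1(ik_{j+1})/Q_1(ik_j)$ is negative. The increasing function
$\Psi(t)=nA_1(t)+rA_\lambda(t)$ therefore satisfies
\begin{equation}
\Psi(t_{j+1})-\Psi(t_j)=(2I_j+1)\pi+o(1)
\notag
\end{equation}
with integers $I_j\ge0$. The $t_j$ are continuous in $\lambda$, so for small $\delta$ the $I_j$ do
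not depend on $\lambda$. For $\lambda=8nr$ we have $\Psi(t_n)-\Psi(t_1)\le n\pi+1$, which forces all
$I_j=0$. Now take $\lambda=1$ and use $t_{n+1-j}=-t_j$ to get (\ref{tan}).
\end{proof}

\section{The integral equation}\label{sect4}

For each $B>0$ the integral operator in (\ref{love}) preserves positivity and is a strict
contraction in the supremum norm. Hence there is a unique solution $\sigma=\sigma_B$. It is even,
and smooth in $(k,B,m)$. We use (\ref{love}) to extend it to all real $k$, and set
\begin{equation}\label{Theta}
\Theta(k)=A_\delta(k)-A_{\delta'}(k)+\int_{-B}^BA_m(k-k')\sigma(k')dk',
\end{equation}
so that $\Theta$ is odd and $\Theta'=\pi\sigma$.

\begin{lemma}\label{pos}
We have $\sigma>0$ on $[-B,B]$. The mass $\rho(B)=\int_{-B}^B\sigma$ has positive derivative and
maps $(0,\infty)$ onto $(0,1)$. Furthermore, $\int_B^y\sigma>0$ for all $y>B$.
\end{lemma}

\begin{proof}
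Since $K_{\delta'}=K_m\ast K_\delta$, the function $v=K_\delta-\sigma$ satisfies
\begin{equation}
v(k)=\int_{|k'|\le B}K_m(k-k')v(k')dk'+\int_{|k'|>B}K_m(k-k')K_\delta(k')dk'.
\notag
\end{equation}
Evaluating this at the extreme points of $v$ in $[-B,B]$ we see that $0<v<K_\delta(B)$ there. Thus
$K_\delta-K_\delta(B)<\sigma<K_\delta$ on $[-B,B]$. This gives the positivity, and shows that
$\rho(0+)=0$ and $\rho(\infty)=1$. The derivative $\partial_B\sigma$ solves (\ref{love}) with the
positive source term $\sigma(B)(K_m(k-B)+K_m(k+B))$. Hence $\partial_B\sigma>0$ and $\rho'(B)>0$.

For $y\ge B$,
\begin{equation}
\pi\int_B^y\sigma=\Theta(y)-\frac{\pi\rho(B)}2=A_\delta(y)-A_{\delta'}(y)-
\int_{-B}^B\arctan\left(\frac m{y-k}\right)\sigma_B(k)dk.
\notag
\end{equation}
The right hand side is strictly decreasing in $B\in(0,y]$ and vanishes for $B=y$.
\end{proof}

In the variable $t=k/\delta$ the density $\tilde\sigma(t)=\delta\sigma(\delta t)$ satisfies
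\begin{equation}\label{scaled}
\tilde\sigma(t)=K_1(t)-K_{\delta'/\delta}(t)+\int_{-\tilde B}^{\tilde B}K_{m/\delta}(t-t')
\tilde\sigma(t')dt',
\end{equation}
where $\tilde B=B/\delta$. The last two kernels are smooth in $\delta$ and vanish for $\delta=0$.
Hence $\tilde B$ and $\tilde\sigma$ are continuous functions of $(\rho,m)\in(0,1)\times(0,1]$, with
$\tilde\sigma=K_1$ and $\tilde B=\tan(\pi\rho/2)$ for $m=1$.

The function
\begin{equation}\label{H}
H(z)=\int_{-B}^B\log\left|(z-ik)^2-\frac{m^2}4\right|\sigma(k)dk-\log\left|\frac14-z^2\right|
\end{equation}
will be the limit of $N^{-1}\log|E(z)|$. We need to know that it is strictly larger at the zeros
of $E$ than on the imaginary axis.

\begin{lemma}\label{gap}
For real $y$ and $|k|\le B$,
\begin{equation}\label{Hineq}
H(iy)\le H(0)<H(m/2)\le H(m/2+ik).
\end{equation}
The difference $H(m/2)-H(0)$ is bounded away from zero when $\rho$ is in a compact subset of
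$(0,1)$ and $m\in[m_0,1)$, $m_0>0$.
\end{lemma}

\begin{proof}
The function $H$ is harmonic in the strip $|\re z|<m/2$, continuous in its closure, and even in
both $\re z$ and $\im z$. Its derivative with respect to $\re z$ is bounded in the strip. By
(\ref{love}), the boundary value of this derivative at $m/2+iy$, $|y|\ne B$, is
\begin{equation}
\pi\left(-\sigma(y)\chi_{\{|y|<B\}}+\int_{-B}^BK_m(y-k)\sigma(k)dk+K_\delta(y)-K_{\delta'}(y)\right)
=\pi\sigma(y)\chi_{\{|y|>B\}}.
\notag
\end{equation}
The Poisson kernel of the strip for boundary data that are odd in $\re z$ is $-1/\pi$ times the
derivative of $\log|\cos(\pi(z-iy)/m)|$ with respect to $\re z$. Integrating, combining $y$ with
$-y$ and using that $H$ is even, we obtain
\begin{equation}\label{Hrep}
H(z)=H(0)-\int_B^\infty\sigma(y)\log\left|1-\frac v{V(y)}\right|dy,
\end{equation}
where $v=\sin^2(\pi z/m)$ and $V(y)=\cosh^2(\pi y/m)$. For real $v<V(B)$ the $v$-derivative of the
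right hand side is
\begin{equation}
\int_B^\infty\frac{\sigma(y)dy}{V(y)-v}=\int_B^\infty\left(\int_B^y\sigma\right)
\frac{V'(y)dy}{(V(y)-v)^2}>0,
\notag
\end{equation}
by lemma \ref{pos}. On the imaginary axis $v\le0$, and at $m/2+ik$ we have $1\le v\le V(B)$. This
proves (\ref{Hineq}).

The difference $H(m/2)-H(0)$ is continuous in $(\rho,m)$. In the variable $t$ we see that it equals
$(1-\rho)\log(1/\delta)+O(1)$ as $m\to1-$. This gives the last claim.
\end{proof}

Write $g_b(k)=\frac12\log(b^2+k^2)$ and set
\begin{equation}\label{s}
s(\rho,m)=\int_{-B}^B\int_{-B}^Bg_m(k-k')\sigma(k)\sigma(k')dkdk'-
\int_{-B}^B(g_\delta(k)+g_{\delta'}(k))\sigma(k)dk.
\end{equation}

\begin{lemma}\label{ident}
For fixed $\rho$ we have $\partial_m\ell=m\,\partial_ms+\rho(2-\rho)$.
\end{lemma}

\begin{proof}
Define $k=k(y)$ for $|y|\le\rho/2$ by $\Theta(k)=\pi y$, so that $\sigma(k)dk=dy$, and write
$k'=k(y')$. Let a dot denote the total derivative with respect to $m$ for fixed $y,y'$. If both $b$
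and $k$ depend on $m$, a direct computation gives $b\,\dot g_b(k)=\dot b+k\dot A_b(k)$. Hence
\begin{align}
\dot\ell-m\dot s&=2\int(\delta'\dot g_{\delta'}(k)-\delta\dot g_\delta(k))dy-
\iint m\,\dot g_m(k-k')dydy'\notag\\
&=2\rho-\rho^2-2\int k\left(\dot A_\delta(k)-\dot A_{\delta'}(k)+\int\dot A_m(k-k')dy'\right)dy.
\notag
\end{align}
The expression in the last bracket is the $m$-derivative of $\Theta(k(y))=\pi y$, which is zero.
\end{proof}

\begin{proof} (Theorem \ref{thm3}).
Put $k=mx$, $B=mb$ and $\sigma(k)=8mf(x)$. For $x$ in a compact set,
\begin{equation}
\frac1{8m}(K_\delta(mx)-K_{\delta'}(mx))=\frac1{2\pi}+O(m^2).
\notag
\end{equation}
Thus (\ref{love}) and the condition on the mass become (\ref{LL}), with an error $O(m^2)$ in the
source term. As in lemma \ref{pos}, the mass of the solution of the integral equation in (\ref{LL})
has positive derivative in $b$, and it increases from $0$ to $\infty$. Hence $b$ and $f$ differ by
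$O(m^2)$ from the solution of (\ref{LL}). Furthermore,
\begin{equation}
g_{\delta'}(mx)-g_\delta(mx)=2m+\frac23m^3-8m^3x^2+O(m^5).
\notag
\end{equation}
Integration against $\sigma(k)dk=8m^2f(x)dx$ gives
$\ell=\rho(2m+\frac23m^3)-64m^5\gamma^{-3}e(\gamma)+O(m^7)$, which is (\ref{bose}).
\end{proof}

\section{The limit of many paths}\label{sect5}

We will follow the numbers $k_j$ from $m=1$ down to a given $m_0\in(0,1)$. Continuity arguments
for Bethe roots are classical, see \cite{YY} and \cite{DKKMT}. Here the Bethe equations hold only
approximately, and the error has to be carried along in the argument.

In this section the objects from section \ref{sect4} are taken with $\rho=n/N$, which we assume to
lie in a fixed compact subset of $(0,1)$. The constants $c,C>0$ and all error terms are uniform for
$m\in[m_0,1)$. Let $t_j=k_j/\delta$, and define $t_j^\ast\in[-\tilde B,\tilde B]$ by
$\int_{-\tilde B}^{t_j^\ast}\tilde\sigma=j/N$. Given $\epsilon>0$, we say that $m\in[m_0,1)$ is
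{\it good} if
\begin{equation}\label{good}
\max_j|t_j-t_j^\ast|\le\epsilon,\qquad\max_j|\Phi_j|\le1,\qquad\kappa\|h\|\le\frac\delta{N^3}.
\end{equation}

\begin{lemma}\label{boot}
Let $\epsilon$ be sufficiently small. Then, as $N\to\infty$, uniformly over all good $m$,
\begin{equation}\label{better}
\max_j|t_j-t_j^\ast|\to0,\qquad\max_j|\Phi_j|\le Ce^{-cN},\qquad\kappa\|h\|\le C\delta e^{-cN},
\end{equation}
and
\begin{equation}\label{weights}
-\kappa_jE'(z_j)=1+O(e^{-cN}).
\end{equation}
\end{lemma}

\begin{proof}
From $\Phi_{j+1}-\Phi_j\ge-2$ we get $(k_{j+1}-k_j)(N/\delta+n/m)\ge\pi-2$, and thus
\begin{equation}\label{space}
t_{j+1}-t_j\ge c/N.
\end{equation}

We first show that
\begin{equation}\label{small}
\|h\|\le\|E\|\le e^{-cN}\delta|E'(z_j)|.
\end{equation}
The first inequality follows from lemma \ref{ric}. By (\ref{Eprime}),
\begin{equation}
\delta|E'(z_j)|=\delta^{n-N}\frac{\prod_{l\ne j}|t_j-t_l|\prod_l|m+i\delta(t_j-t_l)|}
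{|1-it_j|^N|\delta'+i\delta t_j|^N}.
\notag
\end{equation}
By (\ref{space}), the factors $|t_j-t_l|$ that are less than a small number $\zeta$ contribute
$O(N\zeta\log(1/\zeta))$ to the logarithm. The remaining sums are Riemann sums, up to the
displacement allowed in (\ref{good}). Hence
$N^{-1}\log(\delta|E'(z_j)|)-H(m/2+i\delta t_j^\ast)$ is as small as we like if $\epsilon$ is small
and $N$ is large.

The zeros and poles of $E$ are at distance at least $m_0/2$ from the imaginary axis. Therefore
$N^{-1}\log E(iy)=H(iy)+O(\epsilon)+o(1)$ and $|E'(iy)|\le CNE(iy)$, uniformly in $y$. The norm
$\|E\|$ is bounded by a constant times the sum of the $L^2$-norms of $E$ and $E'$ on the axis. Since
$H(iy)\le H(0)$ and $H(iy)\le C-2(1-\rho)\log(1+|y|)$, we get
$N^{-1}\log\|E\|\le H(0)+O(\epsilon)+o(1)$. Now (\ref{small}) follows from lemma \ref{gap}.

Next, consider the disc $|z-z_j|\le\delta/N^2$. By (\ref{space}) the logarithmic derivative of
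$E(z)/(z-z_j)$ is $O(\delta^{-1}N\log N)$ there. Hence, in the disc,
\begin{align}
E(z)&=E'(z_j)(z-z_j)\left(1+O(\delta^{-1}|z-z_j|N\log N)\right),\label{locE}\\
\psi(z)&=-\frac{\kappa_j}{z-z_j}+O(\kappa N/\delta).\label{locpsi}
\end{align}
On its boundary $|\psi(z)h(-z)|\le2\kappa\|h\|N^2/\delta\le2/N$, by (\ref{hbound}) and (\ref{good}).
By Rouch\'e's theorem the analytic function $(z-z_j)(1-\psi(z)h(-z))$ has a zero $\zeta_j$ in the
disc. Both $h$ and $1-\psi h$ are analytic in the disc and vanish at $z_j$, so (\ref{ric1}) and
(\ref{ric2}) give
\begin{equation}
E(\zeta_j)=h(-\zeta_j),\qquad(\psi E)(\zeta_j)=1.
\notag
\end{equation}
The first equation, with (\ref{small}) and (\ref{locE}), gives $|\zeta_j-z_j|\le2\delta e^{-cN}$.
The second, with (\ref{locE}), (\ref{locpsi}) and $|E(\zeta_j)|\le\|h\|$, then gives, with a smaller
$c$,
\begin{equation}\label{pre}
-\kappa_jE'(z_j)(1+O(e^{-cN}))=1+O(N\kappa\|h\|/\delta).
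\end{equation}
The last error is $O(N^{-2})$ by (\ref{good}), so $\kappa_j\le2/|E'(z_j)|$. Summing over $j$ and
using (\ref{small}) we get the third estimate in (\ref{better}). Inserting it in (\ref{pre}) proves
(\ref{weights}). Since $\kappa_j>0$, this shows that $\Phi_j$ is within $Ce^{-cN}$ of
$2\pi\mathbb{Z}$. As $|\Phi_j|\le1$, the second estimate in (\ref{better}) follows.

It remains to prove the first one. Take any sequence of good $m$ with $N\to\infty$. Passing to a
subsequence we can assume that $(\rho,m)$ converges, where $m=1$ is allowed in the limit. We can also
assume that $t_n\to B^\ast$, and that the measures with mass $1/N$ at each $t_j$ converge weakly to a
measure $\nu$ on $[-B^\ast,B^\ast]$. The functions
\begin{equation}
\Theta_N(t)=A_1(t)-A_{\delta'/\delta}(t)+\frac1N\sum_lA_{m/\delta}(t-t_l)
\notag
\end{equation}
and their derivatives converge locally uniformly, and the limit satisfies
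\begin{equation}
\pi^{-1}\Theta_\infty'=K_1-K_{\delta'/\delta}+K_{m/\delta}\ast\nu.
\notag
\end{equation}
By (\ref{good}) this is $\tilde\sigma+O(\epsilon)$, and $B^\ast\le\tilde B+\epsilon$. Hence
$\Theta_\infty'>0$ on $[-B^\ast,B^\ast]$ if $\epsilon$ is small, by lemma \ref{pos} and compactness.
Since $\Theta_N(t_j)=\pi(j-n/2)/N+O(1/N)$, the measure $\nu$ has density $\Theta_\infty'/\pi$ on
this interval. That density solves (\ref{scaled}) on $[-B^\ast,B^\ast]$ and has mass $\rho$. By
uniqueness $B^\ast=\tilde B$ and $\Theta_\infty'=\pi\tilde\sigma$. Thus
$\max_j|t_j-t_j^\ast|\to0$.
\end{proof}

\begin{proof} (Theorem \ref{thm2}).
Fix $\epsilon$ as in lemma \ref{boot} and let $N$ be large. The quantities in (\ref{good}) are
continuous in $m$, so the set of good $m$ is closed in $[m_0,1)$. By (\ref{better}) it is also open.
As $m\to1-$ with $N$ fixed, $t_j^\ast\to\tan(\pi(j-n/2)/N)$. Lemma \ref{start} then shows that
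$t_j-t_j^\ast$ tends to a number of size $O(1/N)$, that $\Phi_j\to0$, and that
$\kappa\|h\|/\delta\to0$. Hence the set is not empty, and every $m\in[m_0,1)$ is good.

Insert (\ref{weights}) and (\ref{Eprime}) into (\ref{Sprime}). The terms $\log|k_j-k_l|$ cancel and
we obtain
\begin{equation}
S'(m)=\sum_{j,l=1}^ng_m(k_j-k_l)-N\sum_{j=1}^n(g_\delta(k_j)+g_{\delta'}(k_j))+O(Ne^{-cN}).
\notag
\end{equation}
Let now $\rho$ be the limit of $n/N$. By the first statement in (\ref{better}),
$N^{-2}S'(m)\to s(\rho,m)$, uniformly on compact subsets of $[m_0,1)$. It follows from (\ref{LS}) and
lemma \ref{ident} that
\begin{align}
\lim_{N\to\infty}\frac{\Lambda_{n,N}(m)-\Lambda_{n,N}(m_0)}{N^2}
&=\int_{m_0}^m\left(m'\partial_ms(\rho,m')+\rho(2-\rho)\right)dm'\notag\\
&=\ell(\rho,m)-\ell(\rho,m_0).\notag
\end{align}
By (\ref{finite}) we have $0\le N^{-2}\Lambda_{n,N}(m_0)\le-\log(1-m_0)$, and by (\ref{ell}) we have
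$0\le\ell(\rho,m_0)\le\log((1+m_0)/(1-m_0))$. Letting $m_0\to0+$ we get (\ref{main}). The last
statement of the theorem follows from (\ref{err}).
\end{proof}

\end{document}
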